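\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\PG}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rn}{\mathcal{R}_n^+}
\newcommand{\X}{\mathfrak{X}_{\bS}}
\newcommand{\Hecke}{\mathbb{H}_{\bS}}
\newcommand{\tp}{{}^t\!}
\newcommand{\limN}{\lim_{\substack{N\to\infty\\ (N,\bS)=1}}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
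\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of the Weighted Equidistribution of\\
Satake Parameters for Siegel Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knightly and Li showed that the Satake parameters of the cuspidal representations of
$\PGSp(2n)$ of weight $k>2n$ and level $N\to\infty$ become equidistributed when they are
weighted by the square of a Fourier coefficient. We give a short proof of this theorem,
and of the accompanying asymptotic Petersson formula, under the same hypotheses. The only
estimate required is an elementary packing bound for a Poincar\'e series. An appendix
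supplies an error term in every degree and allows the weight to vary.

\medskip\noindent
Mathematics Subject Classification: 11F46 (11F30, 11F60, 11F70)

\noindent
Keywords and Phrases: Satake parameters, Poincar\'e series, Hecke operators
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\PG=\PGSp_{2n}$, let $\widehat T$ be a maximal torus of its complex dual group, and
let $W$ be the Weyl group. Fix a finite set $\bS$ of primes. The Satake parameters of a
cuspidal representation $\pi$ of $\PG(\A)$ that is unramified on $\bS$ form a point
\[
t_\pi=(t_{\pi_p})_{p\in\bS}\in\X=(\widehat T/W)^{|\bS|}.
\]
The vertical Sato--Tate problem asks how these points are distributed as $\pi$ runs
through a growing family.

Without weights one is led to the Plancherel measure, as in the work of Serre \cite{Se},
Shin \cite{Sh}, and Kim, Wakatsuki and Yamauchi \cite{KWY}. Weights built from Fourier
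coefficients lead to other measures. In degree two these were found by Kowalski, Saha and
Tsimerman \cite{KST2} for growing weight, and by Dickson \cite{Di} for growing weight or
level, using the formulas of Kitaoka and Sugano. Knightly and Li \cite{KL} treated growing
level in every degree, and our purpose is to simplify the proof of their theorem.

Throughout, $k>2n$ is an integer with $nk$ even, and $\Rn$ is the set of positive-definite
half-integral symmetric $n\times n$ matrices. For $\sigma_1,\sigma_2\in\Rn$ put
\[
\delta_k(\sigma_1,\sigma_2)=
\sum_{\substack{A\in\GL_n(\Z)/\{\pm I\}\\ \tp A\sigma_1A=\sigma_2}}(\det A)^k .
\]
Let $\Pi_k(N)$ be the family of cuspidal representations of weight $k$ and level
$\Gamma_0(N)$. Given $\sigma\in\Rn$, attach to $\pi\in\Pi_k(N)$ the weight
\[
w_\pi=\sum_{\varphi\in E_k(\pi,N)}\frac{|c_\sigma(\varphi)|^2}{\|\varphi\|^2}.
\]
Here $E_k(\pi,N)$ is an orthogonal basis of the holomorphic vectors of weight $k$ and
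level $N$ in $\pi$, and $c_\sigma$ is the $\sigma$-th Fourier coefficient. Full definitions
are in \S\ref{forms}.

\begin{theorem}[{\cite[Theorem 8.3]{KL}}]\label{main}
Suppose $\delta_k(\sigma,\sigma)>0$, as is always the case for even $k$. There are a compact
set $\Omega\subset\X$ containing every $t_\pi$, and a Radon probability measure $\mu$ on
$\Omega$, such that for all $\Phi\in C(\Omega)$,
\[
\limN\frac{\sum_{\pi\in\Pi_k(N)}w_\pi\Phi(t_\pi)}{\sum_{\pi\in\Pi_k(N)}w_\pi}
=\int_\Omega\Phi\,d\mu .
\]
\end{theorem}

We also recover their asymptotic Petersson formula with a Hecke operator
(Theorems \ref{limit} and \ref{geom}). For the identity operator it reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{KL}}]\label{pet}
Let $\mathcal B_k(N)$ be an orthogonal basis of the space $S_k(N)$ of Siegel cusp forms,
and put $\psi(N)=[\Gamma_0(1):\Gamma_0(N)]$. For $\sigma_1,\sigma_2\in\Rn$,
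\[
\lim_{N\to\infty}\frac1{\psi(N)}\sum_{F\in\mathcal B_k(N)}
\frac{a_{\sigma_1}(F)\overline{a_{\sigma_2}(F)}}{\|F\|^2}
=\delta_k(\sigma_1,\sigma_2)\,\beta_{\sigma_1},
\]
where
\[
\beta_\sigma=\frac{\det(4\pi\sigma)^{k-(n+1)/2}}
{\pi^{n(n-1)/4}\prod_{j=1}^n\Gamma(k-\frac{n+j}2)}.
\]
\end{theorem}

\noindent{\em Remarks:}
(1) We assume only standard background, which is stated in \S\ref{forms}: the basic
properties of cusp forms and their adelization, the matrix gamma integral, the Iwasawa
decomposition, and the Satake isomorphism. No result of \cite{KL} is used, and the facts
we need about Poincar\'e series are proved in \S\ref{poincare}.

(2) In \cite[Theorem 8.4]{KL}, $\mu$ is compared with the Sato--Tate measure under an
additional hypothesis. We do not revisit that separate result.

\medskip
Here is the argument in outline. Let $\cP_{\sigma,N}$ be the $\sigma$-th Poincar\'e series
of level $N$. The weighted average of the eigenvalues of a Hecke operator $T$ is exactly
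\[
a_\sigma(T\cP_{\sigma,N})\big/a_\sigma(\cP_{\sigma,N}).
\]
The $\cP_{\sigma,N}$ are subseries of one absolutely convergent series, and they converge
as $N\to\infty$. The operator $T$ is a finite sum of substitutions that do not depend on
$N$. So the averages converge, and the Weierstrass approximation theorem finishes the proof.

The ingredients have the following origins. Passing to the limit term by term in a
Poincar\'e series is the method of Kowalski, Saha and Tsimerman \cite{KST1}, who applied it
to the level in degree one and to the weight in all degrees. Dickson \cite[\S6]{Di}
discusses its extension to Siegel forms on $\Gamma_0(N)$. Our deduction of
Theorem \ref{pet} is an instance of their method. In \cite{KST1} the passage to Satake
parameters is made only in degree one, because the relation between Fourier coefficients
and Hecke eigenvalues is complicated in higher degree. The idea of avoiding that relation
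by inserting a Hecke operator is due to Knightly and Li, who carry it out in a relative
trace formula. Our final approximation step is the usual one, which they also use.

Two things make the present proof shorter. First, we apply the Hecke operator directly to
the Poincar\'e series (Lemma \ref{hecke}). This removes the trace formula, and with it the
discrete series matrix coefficient, its integrability and formal degree, the continuity and
spectral expansion of the kernel, and the archimedean orbital integral. Theorem \ref{main}
does not even require the action of $T$ on Fourier coefficients. Second, convergence and
cuspidality of the series, for which \cite{KST1} relies on Maass \cite{M}, follow together
from one bound that is uniform on the whole half space (Proposition \ref{majorant}). Its
proof adapts the classical device of Godement and Harish-Chandra of thickening a discrete
group on the left (see \cite[\S5]{BB}). By letting the thickening shrink with the size of
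the term, we need neither a convolution identity nor reduction theory.

Theorem \ref{main} is proved in \S\S\ref{forms}--\ref{asymp} and \S\ref{equi}.
Section \ref{geomsec} makes the limit explicit. Appendix \ref{off} gives an error term and
extends Theorem \ref{main} to growing weight, a question raised in the introduction of
\cite{KL}.

\section{Siegel modular forms and Hecke operators}\label{forms}

\subsection{Classical forms}

Let $G=\GSp_{2n}$, with similitude $r(g)$, and let $\Sym_n$ denote the symmetric
$n\times n$ matrices. The Siegel parabolic subgroup $P$ consists of the products
$n_Sg_{A,r}$, where
\[
n_S=\begin{pmatrix}I&S\\0&I\end{pmatrix},\qquad
g_{A,r}=\begin{pmatrix}A&0\\0&r\,\tp A^{-1}\end{pmatrix}
\qquad(S\in\Sym_n,\ A\in\GL_n,\ r\in\GL_1).
\]
A superscript $+$ indicates positive similitude. Put $\Gamma=\Symp_{2n}(\Z)$, and let
$\Gamma_0(N)$ consist of the $\smat ABCD\in\Gamma$ with $C\equiv0\bmod N$. We allow
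$N=\infty$, meaning $C=0$. All these groups contain
\[
\Delta=\{\pm n_S\mid S\in\Sym_n(\Z)\}.
\]

The group $G(\R)^+$ acts on $\cH_n=\{Z=X+iY\in\Sym_n(\CC)\mid Y>0\}$ by
$gZ=(AZ+B)(CZ+D)^{-1}$. It preserves $d^*Z=(\det Y)^{-n-1}dX\,dY$, where
$dX=\prod_{i\le j}dx_{ij}$ and likewise for $dY$. Set
\[
j(g,Z)=r(g)^{-n/2}\det(CZ+D),\qquad (F|g)(Z)=j(g,Z)^{-k}F(gZ).
\]
This is a right action, and scalar matrices act trivially because $nk$ is even. Since
\begin{equation}\label{im}
\det\im(gZ)=|j(g,Z)|^{-2}\det Y,
\end{equation}
the quantity $\|F\|_\infty=\sup_Z(\det Y)^{k/2}|F(Z)|$ satisfies
$\|F|g\|_\infty=\|F\|_\infty$.

Write $e_\tau(Z)=e^{2\pi i\tr\tau Z}$, and let $\cQ\subset\Sym_n(\R)$ be the cube of
matrices with entries in $[0,1)$. A holomorphic $\Delta$-invariant function has an
expansion $F=\sum a_\tau(F)e_\tau$ over half-integral $\tau$, where for any $Y>0$,
\begin{equation}\label{coef}
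a_\tau(F)=e^{2\pi\tr\tau Y}\int_{\cQ}F(X+iY)e^{-2\pi i\tr\tau X}dX .
\end{equation}

For finite $N$, the space $S_k(N)$ of cusp forms consists of the holomorphic
$\Gamma_0(N)$-invariant $F$ with $\|F\|_\infty<\infty$. This is a standard equivalent of the
definition by Fourier expansions. (To see that boundedness implies cuspidality, note that
the $\tau$-th coefficient of $F|\gamma$, for $\gamma\in\Gamma$, is
$O(e^{2\pi\tr\tau Y}(\det Y)^{-k/2})$ for all $Y>0$. If ${}^tv\tau v\le0$ for some real
$v\ne0$, take $Y=I+y\,v\,{}^tv$ and let $y\to\infty$.) The space is finite-dimensional, and
we give it the inner product
\[
\langle F,H\rangle=\frac1{\psi(N)}\int_{\Gamma_0(N)\backslash\cH_n}
F(Z)\overline{H(Z)}(\det Y)^k\,d^*Z .
\]

We shall use the matrix gamma integral \cite[Hilfssatz 37]{Si}: for $\tau>0$ and
$s>\frac{n-1}2$,
\begin{equation}\label{gamma}
\int_{Y>0}e^{-\tr\tau Y}(\det Y)^{s-\frac{n+1}2}dY
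=(\det\tau)^{-s}\,\pi^{n(n-1)/4}\prod_{j=1}^n\Gamma\bigl(s-\tfrac{j-1}2\bigr).
\end{equation}
In particular, $e^{-\tr\tau Y}(\det Y)^{\kappa/2-n-1}$ is integrable when $\kappa>2n$.

\subsection{Adelic forms}

Let $K_0(N)\subset G(\widehat\Z)$ be defined by $C\equiv0\bmod N$. Fix an orthogonal
decomposition of the cuspidal part of $L^2(\PG(\Q)\backslash\PG(\A))$ into irreducibles.
Then $\Pi_k(N)$ is the set of constituents $\pi$ for which $\pi_\infty$ is the holomorphic
discrete series of weight $k$, with lowest weight vector $v_\infty$, and
$\pi_{\rm fin}^{K_0(N)}\ne0$. The set $E_k(\pi,N)$ is an orthogonal basis of
$v_\infty\otimes\pi_{\rm fin}^{K_0(N)}$.

The standard dictionary (see \cite{AS} and \cite[\S3]{Sa}) says that the formula
\[
\varphi_F(\gamma xu)=(F|x)(iI)\qquad(\gamma\in G(\Q),\ x\in G(\R)^+,\ u\in K_0(N))
\]
defines an isomorphism from $S_k(N)$ onto
$\bigoplus_{\pi\in\Pi_k(N)}v_\infty\otimes\pi_{\rm fin}^{K_0(N)}$, which is an isometry for
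a suitable Haar measure. Let $\mathcal B_k(\pi,N)\subset S_k(N)$ correspond to
$E_k(\pi,N)$. Together these sets form an orthogonal basis of $S_k(N)$.

Let $\theta$ be the character of $\Q\backslash\A$ that equals $e^{2\pi ix}$ on $\R$ and is
trivial on $\widehat\Z$. For $\sigma\in\Rn$ define
\[
c_\sigma(\varphi)=\int_{\Sym_n(\Q)\backslash\Sym_n(\A)}
\varphi(n_S)\overline{\theta(\tr\sigma S)}\,dS .
\]
Integrating over the fundamental domain $\cQ\times\Sym_n(\widehat\Z)$ and using
\eqref{coef} with $Y=I$, we get
\begin{equation}\label{ca}
c_\sigma(\varphi_F)=e^{-2\pi\tr\sigma}a_\sigma(F).
\end{equation}

\subsection{Hecke operators and the Satake transform}

Put $\Q_\bS=\prod_{p\in\bS}\Q_p$, $\Z_\bS=\prod_{p\in\bS}\Z_p$ and
$\cO=\Z[p^{-1}:p\in\bS]$. Give $K_\bS=\PG(\Z_\bS)$ measure $1$, and let $\Hecke$ be the
convolution algebra of compactly supported bi-$K_\bS$-invariant functions on $\PG(\Q_\bS)$.
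The Satake transform $f\mapsto\cS f$ is an isomorphism from $\Hecke$ onto the algebra of
regular functions on the affine variety $\X$, and $f$ acts on the $K_\bS$-fixed vectors of
$\pi$ by the scalar $\cS f(t_\pi)$; see \cite[\S IV]{Ca}.

\begin{lemma}\label{hecke}
Let $f\in\Hecke$. The cosets $hK_\bS$ in the support of $f$ have representatives
$h_1,\dots,h_\ell\in P(\cO)^+$. For any function $F$ on $\cH_n$, put
\[
T_fF=\sum_{i=1}^\ell f(h_i)\,F|h_i^{-1}.
\]
Then $T_fF=\cS f(t_\pi)F$ for every $N$ prime to $\bS$ and every
$F\in\mathcal B_k(\pi,N)$.
\end{lemma}

\begin{proof}
Let $U\subset P$ be the unipotent radical of the standard Borel subgroup. By the Iwasawa
decomposition, each coset has the form $tuK_\bS$ with $t$ diagonal and $u\in U(\Q_\bS)$.
Since $\Q_\bS^*=\cO^*_{>0}\,\Z_\bS^*$, we can write $t=t_0t_1$ with diagonal
$t_0\in P(\cO)^+$ and $t_1\in G(\Z_\bS)$. The coset is then $t_0u'K_\bS$, where
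$u'=t_1ut_1^{-1}\in U(\Q_\bS)$. As $U$ is an affine space over $\Z$ and $\cO$ is dense in
$\Q_\bS$, we may replace $u'$ by a nearby element of $U(\cO)$ without changing the coset.

An element $h\in P(\cO)^+$ lies in $P(\Z_q)$ for each prime $q\notin\bS$, and hence in the
$q$-component of $K_0(N)$, whatever $N$ is. Let $h_\bS$ and $h_\infty$ be its images in
$G(\Q_\bS)$ and $G(\R)$. For $x\in G(\R)^+$, left invariance under $h^{-1}\in G(\Q)$ gives
\[
\varphi_F(xh_\bS)=\varphi_F(h_\infty^{-1}x)=(F|h^{-1}x)(iI).
\]
Multiply by $f(h)$ and sum over $h=h_1,\dots,h_\ell$. The result is
$\cS f(t_\pi)\,(F|x)(iI)=((T_fF)|x)(iI)$, and $x$ is arbitrary.
\end{proof}

\section{The Poincar\'e series and its majorant}\label{poincare}

\begin{proposition}\label{majorant}
For $\sigma\in\Rn$ and real $\kappa>2n$, there is a constant $M_\kappa=M_\kappa(\sigma)$
such that for all $Z\in\cH_n$,
\[
\sum_{\gamma\in\Delta\backslash\Gamma}
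|e_\sigma(\gamma Z)|\,(\det\im\gamma Z)^{\kappa/2}\le M_\kappa .
\]
\end{proposition}

\begin{proof}
We use the operator norm on matrices. Implied constants depend only on $n$, $\kappa$ and
$\sigma$. For $m\ge1$, let $\phi_m(Z)=(\det Y)^{\kappa/2}$ if $\|Z\|\le m$, and
$\phi_m(Z)=0$ otherwise. Then $\int\phi_1\,d^*Z$ is finite by \eqref{gamma}. Since $d^*Z$
is invariant under dilation,
\begin{equation}\label{mass}
\int_{\cH_n}\phi_m\,d^*Z\ll m^{n\kappa/2}.
\end{equation}

Consider the neighborhood
\[
\cU_m=\{u\in\Symp_{2n}(\R)\mid\|u-I\|<1/(4m)\}.
\]
Its Haar measure is $\gg m^{-d}$, where $d=\dim\Symp_{2n}$. The sets $\cU_m\gamma$, for
$\gamma\in\Gamma$, are disjoint. Indeed, if $u\gamma=u'\gamma'$, then
$\gamma'\gamma^{-1}-I=u'^{-1}(u-u')$ is an integer matrix of norm at most
$\frac43\cdot\frac12<1$, so it is zero.

If $u=\smat ABCD\in\cU_m$ and $\|Z\|\le m$, then $\|AZ+B\|\le\frac32m$ and
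$\|CZ+D-I\|\le\frac12$. Hence $\|uZ\|\le3m$ and $|j(u,Z)|\le2^n$. By \eqref{im},
\[
\phi_m(Z)\le2^{n\kappa}\phi_{3m}(uZ)\qquad(u\in\cU_m,\ Z\in\cH_n).
\]
Apply this at the point $\gamma Z$, integrate over $u$, and sum over $\gamma$. Haar measure
on $\Symp_{2n}(\R)$ is bi-invariant, so disjointness gives
\[
\meas(\cU_m)\sum_{\gamma\in\Gamma}\phi_m(\gamma Z)
\ll\sum_{\gamma\in\Gamma}\int_{\cU_m\gamma}\phi_{3m}(gZ)\,dg
\le\int_{\Symp_{2n}(\R)}\phi_{3m}(gZ)\,dg .
\]
The last integral does not depend on $Z$, and is a fixed multiple of
$\int\phi_{3m}\,d^*Z$. By \eqref{mass},
\[
\sum_{\gamma\in\Gamma}\phi_m(\gamma Z)\ll m^{d+n\kappa/2}.
\]

Given $Z$, choose the representatives of $\Delta\backslash\Gamma$ so that
$\re\gamma Z\in\cQ$. Then $\|\gamma Z\|\le n+\|\im\gamma Z\|$. Since $\sigma>0$, it follows
that $|e_\sigma(\gamma Z)|\ll e^{-c\|\gamma Z\|}$ for some $c=c(\sigma)>0$. Grouping the
terms with $m-1<\|\gamma Z\|\le m$, we find that the series is
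$\ll\sum_{m\ge1}e^{-cm}m^{d+n\kappa/2}<\infty$.
\end{proof}

For $\sigma\in\Rn$ and $1\le N\le\infty$, define
\[
\cP_{\sigma,N}=\sum_{\gamma\in\Delta\backslash\Gamma_0(N)}e_\sigma|\gamma .
\]
When $N=\infty$ the matrices $g_{A,1}$ serve as representatives, so
\begin{equation}\label{Pinf}
\cP_{\sigma,\infty}=\sum_{A\in\GL_n(\Z)/\{\pm I\}}(\det A)^k\,e_{\,\tp A\sigma A}.
\end{equation}

\begin{corollary}\label{props}
The series $\cP_{\sigma,N}$ have the following properties.
\begin{enumerate}
\item[(a)] Each is holomorphic, with $\|\cP_{\sigma,N}\|_\infty\le M_k$. If $N$ is finite,
then $\cP_{\sigma,N}\in S_k(N)$.
\item[(b)] As $N\to\infty$, $\cP_{\sigma,N}\to\cP_{\sigma,\infty}$ pointwise.
\item[(c)] For $N$ finite and $F\in S_k(N)$, we have
$a_\sigma(F)=\beta_\sigma\psi(N)\langle F,\cP_{\sigma,N}\rangle$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{im}, the case $\kappa=k$ of the proposition says that
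\[
\sum_{\gamma\in\Delta\backslash\Gamma}|(e_\sigma|\gamma)(Z)|\le M_k(\det Y)^{-k/2}.
\]
Every subseries therefore converges, has locally bounded partial sums, and is holomorphic
by Montel's theorem. Invariance under $\Gamma_0(N)$ follows by rearrangement, proving (a).

A coset $\Delta\gamma$ with $C\ne0$ lies in $\Gamma_0(N)$ for only finitely many $N$. So
$|\cP_{\sigma,N}(Z)-\cP_{\sigma,\infty}(Z)|$ is eventually bounded by any given tail of the
convergent series above. This proves (b).

For (c), unfold the integral and apply \eqref{coef}:
\begin{align*}
\psi(N)\langle F,\cP_{\sigma,N}\rangle
&=\int_{Y>0}\int_{\cQ}F(Z)\overline{e_\sigma(Z)}(\det Y)^{k-n-1}dX\,dY\\
&=a_\sigma(F)\int_{Y>0}e^{-4\pi\tr\sigma Y}(\det Y)^{k-n-1}dY .
\end{align*}
The unfolding is justified because the first integrand is bounded by the integrable
function $\|F\|_\infty e^{-2\pi\tr\sigma Y}(\det Y)^{k/2-n-1}$. The last integral equals
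$1/\beta_\sigma$ by \eqref{gamma}.
\end{proof}

\section{Asymptotic Petersson formula for $\GSp(2n)$}\label{asymp}

For $\sigma_1,\sigma_2\in\Rn$, $f\in\Hecke$ and $N$ prime to $\bS$, put
\[
I_N(f)=\frac1{\psi(N)}\sum_{\pi\in\Pi_k(N)}\cS f(t_\pi)
\sum_{F\in\mathcal B_k(\pi,N)}
\frac{a_{\sigma_1}(F)\overline{a_{\sigma_2}(F)}}{\|F\|^2}.
\]

\begin{theorem}\label{limit}
We have $I_N(f)=\beta_{\sigma_2}\,a_{\sigma_1}(T_f\cP_{\sigma_2,N})$, and
\[
\limN I_N(f)=\beta_{\sigma_2}\,a_{\sigma_1}(T_f\cP_{\sigma_2,\infty}).
\]
\end{theorem}

\begin{proof}
By Corollary \ref{props}(c), the expansion of $\cP_{\sigma_2,N}$ in any orthogonal basis
of $S_k(N)$ is
\begin{equation}\label{expand}
\beta_{\sigma_2}\cP_{\sigma_2,N}
=\frac1{\psi(N)}\sum_F\frac{\overline{a_{\sigma_2}(F)}}{\|F\|^2}\,F .
\end{equation}
Use the basis $\bigcup_\pi\mathcal B_k(\pi,N)$, apply $T_f$, and take the $\sigma_1$-th
coefficient. By Lemma \ref{hecke}, this gives the first assertion.

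The finite sum defining $T_f$ does not involve $N$. So Corollary \ref{props} shows that
$T_f\cP_{\sigma_2,N}\to T_f\cP_{\sigma_2,\infty}$ pointwise, and that
$\|T_f\cP_{\sigma_2,N}\|_\infty\le M_k\sum_i|f(h_i)|$. In particular, the holomorphic
function $T_f\cP_{\sigma_2,\infty}$ is $\Delta$-invariant. Bounded convergence in
\eqref{coef}, with $Y=I$, gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pet}]
By \eqref{expand}, the sum does not depend on the basis. Take $\bS=\emptyset$ and $T_f$ the
identity. By \eqref{Pinf}, the limit is $\beta_{\sigma_2}\delta_k(\sigma_2,\sigma_1)$.
Replacing $A$ by $A^{-1}$ shows that $\delta_k$ is symmetric. If it is nonzero, then
$\det\sigma_1=\det\sigma_2$, and so $\beta_{\sigma_1}=\beta_{\sigma_2}$.
\end{proof}

\section{Evaluation of the geometric side}\label{geomsec}

This section is not needed for Theorem \ref{main}. Let $r\ge1$ be an integer whose prime
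factors lie in $\bS$. Say that $f\in\Hecke$ has {\em similitude $r$} if it is supported on
the image of
\[
\{g\in G(\Q_\bS)\cap M_{2n}(\Z_\bS)\mid r(g)\in r\Z_\bS^*\}.
\]
Every matrix has an integral multiple, so these functions span $\Hecke$ as $r$ varies.
Let $\theta_\bS$ be the restriction of $\theta$ to $\Q_\bS$, and give $\Sym_n(\Z_\bS)$
measure $1$.

\begin{theorem}\label{geom}
Let $f$ have similitude $r$, and put $\rho=(\det\sigma_2/\det\sigma_1)^{1/2}$. Then
\[
\limN I_N(f)=\beta_{\sigma_1}\rho^k\sum_A\sgn(\det A)^k
\int_{\Sym_n(\Q_\bS)}f(n_Sg_{A,r})\,\theta_\bS(\tr\sigma_1S)\,dS,
\]
where $A$ runs over the matrices in $M_n(\Z)/\{\pm I\}$ with $\tp A\sigma_1A=r\sigma_2$ and
$rA^{-1}\in M_n(\Z)$.
\end{theorem}

\noindent{\em Remark:} The sum is finite because $\sigma_1>0$. After multiplication by
$e^{-2\pi\tr(\sigma_1+\sigma_2)}$, as in \eqref{ca}, this is the formula of
\cite[Theorem 6.3]{KL}, with the local factors outside $\bS$ in the evaluated form given in
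\S7 of that paper.

\begin{proof}
Each $r(h_i)/r$ is a square in $\cO^*$, so we may rescale the $h_i$ to have similitude $r$.
Two elements of $P(\cO)^+$ with similitude $r$ represent the same coset of $K_\bS$ exactly
when they differ on the right by an element of $\Gamma_0(\infty)$. A set of representatives
is thus given by the $n_Sg_{A,r}$ with $A\in\GL_n(\cO)/\GL_n(\Z)$ and
$S\in\Sym_n(\cO)/L_A$, where $L_A=r^{-1}A\Sym_n(\Z)\,\tp A$. Merging the sum over $A$ with
the sum over $\GL_n(\Z)/\{\pm I\}$ that defines $\cP_{\sigma_2,\infty}$, we obtain
\[
T_f\cP_{\sigma_2,\infty}=\sum_{A\in\GL_n(\cO)/\{\pm I\}}\ \sum_{S\in\Sym_n(\cO)/L_A}
f(n_Sg_{A,r})\;e_{\sigma_2}|(n_Sg_{A,r})^{-1}.
\]
By the support condition, only those $A$ with $A$ and $rA^{-1}$ integral contribute.
Directly from the definitions,
\[
e_{\sigma_2}|(n_Sg_{A,r})^{-1}
=\Bigl(\frac{r^{n/2}}{\det A}\Bigr)^ke^{-2\pi i\tr\tau S}\,e_\tau,
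\qquad\tau=r\,\tp A^{-1}\sigma_2A^{-1}.
\]
We have $\tau=\sigma_1$ exactly when $\tp A\sigma_1A=r\sigma_2$. In that case
$|\det A|=r^{n/2}\rho$ and $\tr\sigma_1S\in\cO$, so the coefficient of $e_{\sigma_1}$ is
$\sgn(\det A)^k\rho^{-k}\theta_\bS(\tr\sigma_1S)$.

For such $A$, the function $f(n_Sg_{A,r})\theta_\bS(\tr\sigma_1S)$ on $\Sym_n(\Q_\bS)$ is
invariant under the closure $\overline L_A$ of $L_A$, and
$\Sym_n(\cO)/L_A=\Sym_n(\Q_\bS)/\overline L_A$. The map $S\mapsto r^{-1}AS\,\tp A$ has
determinant $\pm\rho^{n+1}\in\cO^*$, so $\meas(\overline L_A)=\rho^{-n-1}$ by the product
formula. The sum over $S$ is therefore $\rho^{n+1}$ times the stated integral. Now apply
Theorem \ref{limit} and the identity $\beta_{\sigma_2}=\rho^{2k-n-1}\beta_{\sigma_1}$.
\end{proof}

\section{Weighted equidistribution}\label{equi}

\begin{lemma}\label{Omega}
There is a compact set $\Omega\subset\X$, independent of $k$ and $N$, which contains every
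$t_\pi$ and for which $\{\cS f\mid f\in\Hecke\}$ is dense in $C(\Omega)$.
\end{lemma}

\begin{proof}
Choose generators $f_1,\dots,f_m$ of the algebra $\Hecke$. Put
$f^*(g)=\overline{f(g^{-1})}$. Replacing each generator $f$ by the pair $f+f^*$ and
$i(f-f^*)$, we may assume that $f_j^*=f_j$ for all $j$. The $\cS f_j$ generate the
coordinate ring of $\X$, so they identify $\X$ with a closed subset of $\CC^m$. Let
$\Omega$ be its intersection with the real box $\prod_j[-\|f_j\|_1,\|f_j\|_1]$.

Since $\pi$ is unitary, $\pi(f_j)$ is self-adjoint of norm at most $\|f_j\|_1$. Hence
$t_\pi\in\Omega$. The functions $\cS f$ are the polynomials in the coordinates, and these
are dense in $C(\Omega)$ by the Weierstrass theorem, because $\Omega\subset\R^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\sigma_1=\sigma_2=\sigma$. By \eqref{ca} and Theorem \ref{limit},
\[
\sum_{\pi\in\Pi_k(N)}w_\pi\,\cS f(t_\pi)
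=e^{-4\pi\tr\sigma}\psi(N)\beta_\sigma\;a_\sigma(T_f\cP_{\sigma,N}).
\]
When $f$ is the identity, the last factor tends to $\delta_k(\sigma,\sigma)>0$. So for
large $N$ the total weight is positive, and we may form the probability measure $\mu_N$ on
$\Omega$ in which each $\pi$ contributes mass $w_\pi/\sum_{\pi'}w_{\pi'}$ at $t_\pi$.
By Theorem \ref{limit} again,
\begin{equation}\label{moments}
\int\cS f\,d\mu_N=\frac{a_\sigma(T_f\cP_{\sigma,N})}{a_\sigma(\cP_{\sigma,N})}
\longrightarrow\frac{a_\sigma(T_f\cP_{\sigma,\infty})}{\delta_k(\sigma,\sigma)}.
\end{equation}
The $\mu_N$ are functionals of norm $1$ on $C(\Omega)$ that converge on a dense subspace,
so they converge on all of $C(\Omega)$. The limit is positive and takes $1$ to $1$. By the
Riesz representation theorem, it is a Radon probability measure $\mu$.
\end{proof}

\noindent{\em Remark:} The measure $\mu$ is supported on the closure of the set of all
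$t_\pi$. By the Tietze extension theorem, Theorem \ref{main} therefore holds with $\Omega$
replaced by any compact set containing these points.

\appendix
\section{An error term, and varying weight}\label{off}

The terms with $C\ne0$ can be estimated by applying Proposition \ref{majorant} with
$\kappa<k$. As in \cite{KST1}, we compute Fourier coefficients at a height where the
automorphy factors are large. The following inequality comes from Siegel's classical normal
form for the pair $(C,D)$.

\begin{lemma}\label{jbound}
Let $\gamma=\smat ABCD\in\Gamma_0(N)$ with $C\ne0$. If $Y\ge yI$ with $y\ge1$, then
$|j(\gamma,Z)|\ge Ny$.
\end{lemma}

\begin{proof}
By the elementary divisor theorem, there are $U,V\in\GL_n(\Z)$ with
\[
C=U\begin{pmatrix}C_1&0\\0&0\end{pmatrix}{}^tV,\qquad
D=U\begin{pmatrix}D_1&D_2\\D_3&D_4\end{pmatrix}V^{-1},
\]
where $C_1$ is nonsingular of size $s\ge1$ and $C_1\equiv0\bmod N$. The symmetry of
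$C\,\tp D$ shows that $D_3=0$ and that $C_1^{-1}D_1$ is symmetric. If $V_1$ consists of the
first $s$ columns of $V$, then
\[
|j(\gamma,Z)|=|\det D_4|\,|\det C_1|\,\bigl|\det({}^tV_1ZV_1+C_1^{-1}D_1)\bigr|.
\]
The first factor is a nonzero integer, and the second is at least $N^s$. For
$X_1+iY_1\in\cH_s$ we have $|\det(X_1+iY_1)|\ge\det Y_1$, as one sees by diagonalizing
$Y_1^{-1/2}X_1Y_1^{-1/2}$. So the third factor is at least
$\det({}^tV_1YV_1)\ge y^s\det({}^tV_1V_1)\ge y^s$.
\end{proof}

\begin{theorem}\label{error}
Fix $f\in\Hecke$, $\sigma_1,\sigma_2\in\Rn$ and $0<\varepsilon<1$. For $N$ prime to $\bS$,
\[
a_{\sigma_1}(T_f\cP_{\sigma_2,N})=a_{\sigma_1}(T_f\cP_{\sigma_2,\infty})
+O\bigl((2N)^{2n+\varepsilon-k}\bigr),
\]
with an implied constant independent of $k$ and $N$.
\end{theorem}

\begin{proof}
Put $\kappa=2n+\varepsilon$ and $E=\cP_{\sigma_2,N}-\cP_{\sigma_2,\infty}$. If $Y\ge yI$
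with $y\ge1$, then Lemma \ref{jbound} and Proposition \ref{majorant} give
\[
|E(Z)|\le(Ny)^{\kappa-k}\sum_{\gamma\in\Delta\backslash\Gamma}
|e_{\sigma_2}(\gamma Z)|\,|j(\gamma,Z)|^{-\kappa}\le M_\kappa(Ny)^{\kappa-k}.
\]
Since $h_i\in P$, the factor $j(h_i^{-1},Z)$ is constant, and $\im(h_i^{-1}Z)$ is a linear
function of $Y$ alone. Choose $\eta\ge1$ with $|j(h_i^{-1},Z)|\ge1/\eta$ for all $i$. Then
choose $Y_0$ so large that $\im(h_i^{-1}Z)\ge2\eta I$ for all $i$ when $Y=Y_0$. For such
$Z$,
\[
|T_fE(Z)|\le\|f\|_1\,\eta^kM_\kappa(2\eta N)^{\kappa-k}
=\|f\|_1\,\eta^\kappa M_\kappa(2N)^{\kappa-k}.
\]
Neither $\eta$ nor $Y_0$ depends on $k$ or $N$. Now use \eqref{coef} with $Y=Y_0$.
\end{proof}

\noindent{\em Remark:} For $n=2$ and fixed $k\ge17$, an error $O(N^{12-k})$, with explicit
dependence on the similitude, is given in \cite[Theorem B.1]{KL}. Quantitative formulas for
the coefficients of the Poincar\'e series themselves, in any degree and for $k\ge2n+6$, are
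due to Das \cite{Da}.

\begin{corollary}
Theorem \ref{main} holds, with the same measure $\mu$, when $k+N\to\infty$ with $k>2n$ of
fixed parity and $N$ prime to $\bS$.
\end{corollary}

\begin{proof}
By Theorems \ref{limit} and \ref{geom} with $\sigma_1=\sigma_2$, the numerator and
denominator on the right of \eqref{moments} depend on $k$ only through its parity. The
error in Theorem \ref{error} tends to $0$ as $k+N\to\infty$, so \eqref{moments} still
holds. Since $\Omega$ does not depend on $k$, the rest of the proof is unchanged.
\end{proof}

\end{document}
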